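\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\Gh}{\hat G}

\title{Additive Rounding of Multiflows\\ in Undirected Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer multiflow sends each unit of demand along a single path. We prove that, in an undirected series-parallel graph, every feasible multiflow instance with integer data has an integer multiflow that exceeds each edge capacity by at most an absolute constant. It can be found in polynomial time. The best previous bound for large capacities was twice the capacity plus a constant, and additive bounds for arbitrary source-sink pairs were known only for outerplanar graphs.
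For unsplittable multiflows, we obtain additive error $O(\dmax)$ if the demands divide one another, where $\dmax$ is the largest demand. For arbitrary demands, we obtain additive error $O(\dmax\log m)$ on graphs with $m$ edges, and we lower the known factor of two to $1+\varepsilon$ with additive error $O(\dmax/\varepsilon)$.
The proofs subdivide the commodities, at carefully chosen nodes, until they are aligned with the series-parallel decomposition.
\end{abstract}

\section{Introduction}

In a multiflow problem, several commodities share a graph with edge capacities $c_e$, and commodity $i\in[k]\coloneqq\{1,\dots,k\}$ asks for $d_i$ units of flow between nodes $s_i$ and $t_i$. If flow can be divided arbitrarily, feasibility is decided by a linear program. Often it cannot. An \emph{integer} multiflow keeps every unit of demand on one path, and an \emph{unsplittable} multiflow keeps every commodity on one path.

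Either requirement can force us to exceed the capacities. On a cycle with four unit-capacity edges, unit demands on both diagonals can be routed fractionally, but any two paths for them share an edge. The best one can hope for in general is therefore an \emph{additive} error, of the order of the largest indivisible amount of flow and independent of the capacities. This paper is concerned with the question of which undirected graphs admit such a guarantee for all choices of source-sink pairs.

\paragraph*{Integer multiflows.}
The classical results go through the \emph{cut condition}, which says that no cut has less capacity than the demand it separates. In outerplanar graphs, the cut condition and a parity condition imply the existence of a feasible integer multiflow~\cite{OS}. Parity can be repaired by adding one unit of capacity to some edges, so an additive error of one suffices. The same holds for \emph{fully planar} instances, where the graph stays planar when all edges $s_it_i$ are added~\cite{SeymourPlanar}.

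This approach breaks down for series-parallel graphs, the graphs without a $K_4$ minor. The cut condition is already insufficient in $K_{2,3}$~\cite{OS}; see~\cite{CFW} for the series-parallel instances on which it does suffice. Deciding whether a feasible integer multiflow exists is NP-complete~\cite{NVZ}. Chekuri, Shepherd, and Weibel~\cite{CSW} show that the cut condition yields an integer multiflow for the capacities $5c_e$.

\paragraph*{Unsplittable multiflows.}
Let $\dmax\coloneqq\max_i d_i$. Dinitz, Garg, and Goemans~\cite{DGG} achieve additive error $\dmax$ when all commodities have the same source. For arbitrary source-sink pairs, Schrijver, Seymour, and Winkler~\cite{SSW} achieve error $\frac32\dmax$ on cycles. Alem\'an Espinosa and Kumar~\cite{AK} obtain error $\frac{18}{5}\dmax$ on outerplanar graphs. Alem\'an Espinosa and Schlomberg~\cite{AS} improve this to $2\dmax$, and point out that no other non-trivial class of graphs is known to admit error $O(\dmax)$ for all source-sink pairs. Further additive bounds restrict the pairs, as in fully planar instances~\cite{AKPS} and a recent generalization of them~\cite{PS}. In all these cases the cut condition is sufficient.

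For series-parallel graphs, Alem\'an Espinosa, Kumar, Poremba, and Shepherd~\cite{AKPS} turn a feasible multiflow into an unsplittable one whose total flow $y$ satisfies
\begin{equation}\label{eq:known}
y_e\le 2c_e+7.2\,\dmax\qquad\text{for every edge }e;
\end{equation}
see also the account in~\cite{AS}. Whether the factor of two can be removed has remained open, to our knowledge even for unit demands.

\paragraph*{Series-parallel digraphs.}
For two-terminal series-parallel \emph{digraphs}, Majthoub Almoghrabi, Skutella, and Warode~\cite{MSW} achieve additive error less than $\dmax$. They subdivide the commodities until each one joins the two terminals of a component of the decomposition, and show that such \emph{aligned} instances have strong integrality properties. They then reach a flow in which every component is crossed by only a constant number of fractionally routed commodities, so that rounding these does little harm.

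Their results do not cover undirected graphs. In their digraphs, a commodity is subdivided at nodes that all of its paths visit. In an undirected graph, a commodity can leave a component through either terminal. The subdivision has to be chosen, and the choices for different commodities interact throughout the graph.

\paragraph*{Contribution and outline.}
We show that these choices can be made at a constant additive cost. This settles the question for integer multiflows.

\begin{theorem}\label{thm:integer}
Every feasible multiflow instance with integer capacities and demands on an undirected series-parallel graph has an integer multiflow whose total flow $y$ satisfies
\[
y_e\le c_e+141\qquad\text{for every edge }e.
\]
Such a multiflow can be computed in polynomial time.
\end{theorem}

For unsplittable multiflows we prove the following bounds.

\begin{theorem}\label{thm:unsplittable}
Consider a feasible multiflow instance on an undirected series-parallel graph with $m$ edges. For each of the following bounds, there is an unsplittable multiflow whose total flow $y$ satisfies it on every edge $e$.
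\begin{enumerate}[(a)]
\item $y_e\le c_e+142D$, where $D$ is the sum of the distinct demand values. In particular, $y_e\le c_e+284\,\dmax$ if the demands divide one another.
\item $y_e\le(1+\varepsilon)c_e+O(\dmax/\varepsilon)$, for any given $\varepsilon\in(0,1]$.
\item $y_e\le c_e+O(\dmax\log m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not obtain error $O(\dmax)$ for arbitrary demands, and that case remains open. It would follow from a constant bound in Lemma~\ref{lem:tree}(b). We have not optimized the constants, and~\eqref{eq:known} is better for small capacities.
\end{remark}

Theorem~\ref{thm:integer} also bears on the relation between integer and fractional flow-cut gaps studied in~\cite{CSW,AKPS}. If the cut condition guarantees a fractional multiflow for capacities $\varphi c_e$, then it guarantees an integer multiflow for capacities $\lceil\varphi c_e\rceil+141$. On series-parallel graphs, the two gaps thus agree in the limit of large capacities.

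We follow the two ideas of~\cite{MSW} described above. After fixing notation in Section~\ref{sec:prelim}, we discuss aligned instances in Section~\ref{sec:aligned}. Reductions to such instances, often called pinning, also underlie~\cite{CSW,AK,AKPS}. Unlike these, our reduction does not use the cut condition. It starts from a fractional alignment and rounds it for all commodities at once.

The tool for this rounding is a balancing lemma on trees, proved in Section~\ref{sec:tree}. It preserves the balance at a component until at most five fractional decisions cross it. This takes the place of the flow swaps in~\cite{MSW}, which need commodities that pass through both terminals of a component. The proof adapts the iterated relaxation of K\"onemann, Parekh, and Pritchard~\cite{KPP} for multiflows in trees. In Section~\ref{sec:rounding}, we show that choosing between pairs of shortest paths is such a balancing problem, and we prove both theorems.

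\section{Preliminaries and notation}\label{sec:prelim}

\paragraph{Multiflows.}
Let $G=(V,E)$ be an undirected graph with capacities $c\in\R_{\ge0}^E$. Commodity $i\in[k]$ has terminals $s_i\ne t_i$ and demand $d_i>0$. A \emph{multiflow} assigns, for each $i$, non-negative values of sum $d_i$ to the $s_i$--$t_i$ paths. Its \emph{total flow} on an edge is the sum of the values of all paths that contain the edge. The multiflow is \emph{feasible} if no total flow exceeds the capacity, and the instance is feasible if it has such a multiflow. A multiflow is \emph{integer} if all values are integers, and \emph{unsplittable} if each commodity uses one path. We may route along walks, since shortening a walk to a path increases no total flow.

\paragraph{Series-parallel graphs.}
Let $G$ have no $K_4$ minor. We subdivide parallel edges to make $G$ simple. We also subdivide every commodity at the cut nodes that separate its terminals, and treat each block on its own. Blocks with one edge are trivial. Hence we may assume that $G$ is simple and $2$-connected, with $n\ge3$ nodes.

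Fix an edge $u_0v_0$. Then $G$ arises from single edges by series and parallel compositions, with terminals $u_0$ and $v_0$~\cite{Duffin}. We record this decomposition in a graph $\Gh=(V,L)$ whose edges are called \emph{links}. It is built from the link $(u_0,v_0)$ by repeating the following step.
\begin{quote}
Choose a link $b=(u,v)$ and add a path $u=w_0,w_1,\dots,w_r=v$ with $r\ge2$ and new inner nodes. Its edges $b_h=(w_{h-1},w_h)$ become links.
\end{quote}
The cycle $S$ formed by this path and $b$ is a \emph{ring}. It has \emph{parent link} $b$ and \emph{child links} $b_1,\dots,b_r$, and it is a \emph{child ring} of $b$. Links and rings thus form a rooted tree $T$. Let $\kappa_b$ be the number of child rings of link $b$.

\begin{observation}\label{obs:rings}
The construction can be carried out so that $E\subseteq L$ and $\kappa_b\ge2$ for all $b\in L\setminus E$. The graph $\Gh$ is simple, has no $K_4$ minor, and has at most $2n$ links. Every induced cycle of $\Gh$ is a ring.
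\end{observation}

\begin{proof}
In the decomposition of $G$, merge consecutive compositions of the same type. Each series composition gives a ring, and each of its parts gives a link joining the terminals of that part. The root link stands for $G$ itself. The part belonging to a link is a single edge or a parallel composition. If it has no edge between its terminals, it is a parallel composition of at least two series compositions.

The second assertion is preserved by every step of the construction. For the third, an induced cycle through a node of the last added path contains the entire path. It therefore contains both ends of the parent link, and so it is the last ring. Now use induction.
\end{proof}

\begin{example}\label{ex}
Let $G=K_{2,3}$ with sides $\{u,v\}$ and $\{1,2,3\}$. Start with the link $(u,1)$ and add the path $u,v,1$. At the link $(u,v)$, add the paths $u,2,v$ and $u,3,v$. There are three rings, all triangles. The only link outside $E$ is $(u,v)$, and it has two child rings.
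\end{example}

\section{Aligned instances}\label{sec:aligned}

We call an instance on $G$ \emph{aligned} if the terminals of every commodity are the ends of a link. Choosing an $s_i$--$t_i$ path in $\Gh$ for commodity $i$ amounts to subdividing it into aligned commodities, one for each link of the path.

\begin{definition}
A vector $z\in\R_{\ge0}^L$ is \emph{$c$-routable} if the aligned instance with demand $z_b$ between the ends of each link $b$ is feasible in $G$ for the capacities $c$.
\end{definition}

Decreasing $z$ preserves routability. If $z$ is $c$-routable and $z'$ is $c'$-routable, then $z+z'$ is $(c+c')$-routable.

\subsubsection*{Integrality of aligned instances.}

The next lemma is a special case of a result of Seymour~\cite{SeymourMatroids}. We include its short proof.

\begin{lemma}\label{lem:aligned}
If $c$ and $z$ are integer and $z$ is $c$-routable, then the aligned instance has a feasible integer multiflow. It can be found in time polynomial in the input size and $\sum_b z_b$.
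\end{lemma}

\begin{proof}
Put $c_b\coloneqq0$ for $b\in L\setminus E$, and let $\rho_b\coloneqq c_b-z_b$. Send $\min\{c_b,z_b\}$ units directly along $b$. What remains of $b$ is a capacity $\rho_b\ge0$ or a demand $-\rho_b>0$. By feasibility, the sum of $\rho$ over every cut is non-negative. We show by induction on the number of nodes that, for integer $\rho$ on a simple graph without $K_4$ minor, this condition yields an integer solution.

Such a graph has a node $w$ of degree at most two. If the degree is at most one, there is no demand at $w$, and we delete it. Otherwise, let $wu$ and $wv$ be its edges, with $\rho_{wu}\le\rho_{wv}$. The cut around $w$ gives $\rho_{wv}\ge|\rho_{wu}|$. Delete $w$ and add a new edge $uv$ of value $\rho_{wu}$. The condition still holds, as is seen by placing $w$ on the same side of a cut as $v$. If there are now two edges $uv$, we merge them by adding their values, sending demand directly over capacity as before.

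Take an integer solution of the smaller instance. If $\rho_{wu}\ge0$, the paths that use the new edge are sent through $w$ instead. If $\rho_{wu}<0$, the $-\rho_{wu}$ paths from $u$ to $v$ that serve the new demand are extended by the edge $vw$.
\end{proof}

\subsubsection*{Absorbing errors on the links.}

Rounding will add a bounded demand to a link for every ring that contains it. These demands do not pile up along $T$, because a link outside $E$ can spread them over at least two child rings.

\begin{lemma}\label{lem:slack}
The vector $(5+2\kappa_b)_{b\in L}$ is routable if every edge has capacity $14$.
\end{lemma}

\begin{proof}
We process $T$ from the root. Each link $b$ passes as much of its demand as possible to its child rings, but at most $9$ units to each. A ring adds the amount it receives to the demand of each of its child links. Thus $b$ has demand at most $14+2\kappa_b$ when it is processed, and it can pass on $9\kappa_b$. If $\kappa_b\ge2$, nothing is left. Otherwise $b\in E$, and the at most $14$ units that are left use the edge $b$.
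\end{proof}

\subsubsection*{A fractional alignment along shortest paths.}

\begin{lemma}\label{lem:lp}
For a feasible instance on $G$, one can efficiently find a multiflow $f$ in $\Gh$ whose total flow is $c$-routable, such that for some lengths $\ell\in\R_{>0}^L$,
\begin{enumerate}[(i)]
\item every path used by $f$ is a shortest path, and
\item every shortest path is an induced path of $\Gh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P_i$ be the set of $s_i$--$t_i$ paths in $\Gh$, and let $\mathcal R_b$ be the set of paths in $G$ between the ends of link $b$. Over $f,g\ge0$, minimize $\sum_P|P|f_P$, where $|P|$ is the number of links of $P$, subject to
\[
\sum_{P\in\mathcal P_i}f_P=d_i\ \ (i\in[k]),\qquad
\sum_{P\ni b}f_P\le\sum_{R\in\mathcal R_b}g_R\ \ (b\in L),\qquad
\sum_{R\ni e}g_R\le c_e\ \ (e\in E).
\]
A feasible multiflow in $G$ gives a solution, with $g$ supported on single edges. An optimal solution can be computed from the equivalent formulation with edge variables.

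The dual maximizes $\sum_i d_i\tau_i-\sum_e c_e\eta_e$ over $\tau\in\R^k$ and $\pi,\eta\ge0$. Its constraints are $\tau_i\le|P|+\pi(P)$ for $P\in\mathcal P_i$, and $\pi_b\le\eta(R)$ for $R\in\mathcal R_b$. In an optimal dual solution, we may raise each $\pi_b$ to the $\eta$-distance in $G$ between the ends of $b$. Put $\ell_b\coloneqq1+\pi_b$. Complementary slackness gives~(i). By the triangle inequality, a path with at least two links between the ends of $b$ has length at least $2+\pi_b>\ell_b$. This gives~(ii).
\end{proof}

\section{Balancing on trees}\label{sec:tree}

This section is independent of the graph $G$.

\begin{definition}
A \emph{tree system} consists of $N\ge1$ \emph{items} and a rooted tree $B$ whose nodes have at most two children. Each item has two \emph{ends}, which are placed at distinct leaves and carry a sign $+1$ or $-1$. An end lies \emph{below} a node $\omega$ if its leaf is in the subtree rooted at $\omega$. Each node $\omega$ has two \emph{rows} $\alpha_\omega,\beta_\omega\in\{0,\pm1\}^N$ with the following properties.
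\begin{enumerate}[(i)]
\item If exactly one end of item $j$ lies below $\omega$, then $\alpha_{\omega,j}$ is the sign of that end. Otherwise $\alpha_{\omega,j}=0$.
\item If $\beta_{\omega,j}\ne0$, then $\omega$ is the lowest common ancestor of the ends of item $j$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:difference}
If $\omega'$ is a descendant of $\omega$, then $\alpha_\omega-\alpha_{\omega'}\in\{0,\pm1\}^N$. Its $j$th entry is non-zero only if item $j$ has an end that lies below $\omega$ but not below $\omega'$.
\end{observation}

Indeed, if $\alpha_{\omega,j}$ and $\alpha_{\omega',j}$ are both non-zero, they are the sign of the same end.

\begin{lemma}\label{lem:tree}
Given a tree system and weights $\gamma\in(0,1]^N$, one can efficiently find $\xi\in\{\pm1\}^N$ such that $\bigl|\sum_j\gamma_j\xi_ja_j\bigr|\le\Delta$ for every row $a$, where
\begin{enumerate}[(a)]
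\item $\Delta=10$ if all weights are $1$, and
\item $\Delta=30(1+\log_2N)$ in general.
\end{enumerate}
\end{lemma}

In both proofs we maintain a point $\theta\in[0,1]^N$, starting from $\theta^0=(\frac12,\dots,\frac12)$, in the manner of Beck and Fiala~\cite{BF}. Let $F$ be the set of items $j$ with $0<\theta_j<1$. Their ends are called \emph{fractional}. Coordinates outside $F$ are never changed again. Once $F$ is empty, we return $\xi\coloneqq2(\theta-\theta^0)$.

\begin{proof}[Proof of Lemma~\ref{lem:tree}(a)]
A row is \emph{active} if it has at least six non-zero entries in $F$. In each iteration, we move to a vertex of the polytope of all points $\theta'\in[0,1]^N$ that agree with $\theta$ outside $F$ and satisfy
\begin{equation}\label{eq:window}
\lfloor a^\top\theta^0\rfloor\le a^\top\theta'\le\lceil a^\top\theta^0\rceil\qquad\text{for every active row }a.
\end{equation}
The polytope contains $\theta$, since a row that is active now was active in all earlier iterations.

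We claim that $F$ shrinks. Suppose that all coordinates in $F$ are fractional at the vertex $\theta'$. Then there is a set of $|F|$ active rows that are linearly independent on $F$ and tight in~\eqref{eq:window}. We call them \emph{basic}. Each has an integer value at $\theta'$.

Call a node $\omega$ \emph{heavy} if $\alpha_\omega$ is active. If $\beta_\omega$ is active, then $\omega$ has two heavy children. In particular, heavy nodes exist. Let $\mathcal M$ be the set of heavy nodes without a heavy proper descendant, and let $\lambda\coloneqq|\mathcal M|$. The subtrees rooted at these nodes are disjoint, and each contains at least six fractional ends. If $\beta_\omega$ is active, the subtrees of both children of $\omega$ meet $\mathcal M$. So at most $\lambda-1$ basic rows are $\beta$-rows.

Let $\mathcal B$ be the set of nodes whose $\alpha$-row is basic. The ancestor relation turns $\mathcal B\cup\mathcal M$ into a forest whose set of leaves is $\mathcal M$. With respect to this forest, the nodes $\omega\in\mathcal B$ are of three kinds.
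\begin{itemize}
\item The node $\omega$ has at least two children. There are at most $\lambda-1$ such nodes.
\item The node $\omega$ lies in $\mathcal M$, or its only child lies in $\mathcal M\setminus\mathcal B$. There are at most $\lambda$ such nodes.
\item The only child $\omega'$ of $\omega$ lies in $\mathcal B$. Let $\nu$ be the number of such nodes.
\end{itemize}
Altogether, $|F|\le3\lambda-2+\nu$.

For a node of the third kind, $\alpha_\omega-\alpha_{\omega'}$ has entries in $\{0,\pm1\}$, does not vanish on $F$, and has an integer value at $\theta'$. It must therefore have at least two non-zero entries in $F$. By Observation~\ref{obs:difference}, at least two fractional ends lie below $\omega$ but not below $\omega'$. These $\nu$ sets of ends are disjoint from one another and from the subtrees rooted in $\mathcal M$. Counting fractional ends gives $2|F|\ge6\lambda+2\nu$, a contradiction. This proves the claim.

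Finally, consider a row $a$ at the first moment when it is not active. Since $a^\top\theta^0$ is a multiple of $\frac12$, we have $|a^\top(\theta-\theta^0)|\le\frac12$ at that moment. Afterwards, at most five coordinates in the support of $a$ change, each by less than one. In the end, $|a^\top\xi|$ is an integer less than $11$.
\end{proof}

For general weights the integrality argument is not available. We halve the number of fractional coordinates repeatedly, a standard device that is used for instance in~\cite{BLRT}.

\begin{proof}[Proof of Lemma~\ref{lem:tree}(b)]
One phase works as follows. Going from the leaves to the root, mark a node if at least $16$ fractional ends lie below it but not below a marked proper descendant. This marks at most $|F|/8$ nodes. Then mark all lowest common ancestors of marked nodes. The marked set is now closed under lowest common ancestors and has size at most $|F|/4$.

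Move to a vertex of the polytope of all points in $[0,1]^N$ that agree with $\theta$ outside $F$ and preserve $\sum_j\gamma_ja_j\theta_j$ for both rows $a$ of every marked node. There are at most $|F|/2$ such equations, so at most $|F|/2$ coordinates stay fractional. Hence there are at most $1+\log_2N$ phases.

Let $\omega$ be unmarked. If it has marked descendants, it has a unique maximal one, $\omega'$, and at most $15$ fractional ends lie below $\omega$ but not below $\omega'$. Every item in the support of $\alpha_\omega-\alpha_{\omega'}$ or of $\beta_\omega$ has an end below $\omega$ but not below $\omega'$. If $\omega$ has no marked descendant, at most $15$ fractional ends lie below it. In both cases, the phase changes $\sum_j\gamma_ja_j\theta_j$ by at most $15$ for both rows $a$ of $\omega$. Summing over the phases proves the bound.
\end{proof}

\section{Rounding fractional alignments}\label{sec:rounding}

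We fix $f$ and $\ell$ as in Lemma~\ref{lem:lp}. Our aim is to replace $f$ by one path in $\Gh$ per commodity.

\subsection{Lenses}

\begin{definition}
A \emph{lens} is an ordered pair $(P,Q)$ of distinct, internally disjoint shortest paths in $\Gh$ between the same two nodes $s$ and $t$, its \emph{ends}. Its \emph{coloring} $\chi$ is $+1$ on the links and inner nodes of $P$, is $-1$ on those of $Q$, and is $0$ elsewhere.
\end{definition}

In Example~\ref{ex}, the paths $2,u,3$ and $2,v,3$ form a lens if both are shortest. The link $(u,v)$ cuts their union into two rings. Every lens has such a structure.

\begin{lemma}\label{lem:lens}
For every lens there is a path $S_1,e_1,S_2,\dots,e_{h-1},S_h$ of rings and links in $T$ with the following properties, where $e_0\coloneqq s$ and $e_h\coloneqq t$.
\begin{enumerate}[(i)]
\item The links of $P\cup Q$ are the links of $S_1,\dots,S_h$ other than $e_1,\dots,e_{h-1}$. Each lies in exactly one of these rings.
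\item Removing $e_{g-1}$ and $e_g$ from the cyclic sequence of nodes and links of $S_g$ leaves two non-empty arcs, one of color $+1$ and one of color $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $P$ and $Q$ are induced. So each has an inner node, and every chord of the cycle $P\cup Q$ joins an inner node of $P$ to an inner node of $Q$. Two crossing chords would give a $K_4$ minor. Hence the chords can be ordered as $e_1,\dots,e_{h-1}$ so that their ends move weakly from $s$ towards $t$ on both paths. They cut $P\cup Q$ into $h$ induced cycles, each bounded by a subpath of $P$, a subpath of $Q$, and at most two consecutive chords. By Observation~\ref{obs:rings}, these cycles are rings. Consecutive ones share a chord, so they form a path in $T$.
\end{proof}

We say that the lens \emph{passes through} $S_g$ with \emph{ports} $e_{g-1}$ and $e_g$.

Consider a ring $S$ with parent link $b_0$. We read its cyclic sequence as
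\[
b_0,\ w_0,\ b_1,\ w_1,\ \dots,\ b_r,\ w_r,
\]
and call the elements other than $b_0$, in this order, the \emph{positions} of $S$. A lens \emph{turns} in $S$ if it passes through $S$ and both of its ports are positions. Its \emph{span} is then the interval of positions from its first port to its second, both included.

\begin{lemma}\label{lem:center}
Every ring $S$ has a position that lies in the spans of all lenses turning in $S$.
\end{lemma}

\begin{proof}
Spans are intervals, so it suffices to show that any two of them meet. For a span $I$, let $\ell(I)$ be the total length of its links. The links of $S$ outside $I$ form a subpath of one side of the lens, hence a shortest path. The links in $I$ form a path with the same ends. So if another span $I'$ is disjoint from $I$, then $\ell(I')+\ell_{b_0}\le\ell(I)$. By symmetry, $\ell(I)+\ell_{b_0}\le\ell(I')$. This contradicts $\ell_{b_0}>0$.
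\end{proof}

\subsection{Choosing a side of every lens}

\begin{lemma}\label{lem:sides}
Given $N$ lenses with colorings $\chi_j$ and weights $\gamma_j\in(0,1]$, one can efficiently find $\xi\in\{\pm1\}^N$ such that
\[
\Bigl|\sum_j\gamma_j\xi_j\chi_j(b)\Bigr|\le(5+2\kappa_b)\Delta\qquad\text{for every link }b,
\]
where $\Delta$ is as in Lemma~\ref{lem:tree}.
\end{lemma}

\begin{proof}
For a link $b$ of a ring $S$, define the vector $\chi^S(b)\in\{0,\pm1\}^N$ as follows. Its $j$th entry is $\chi_j(b)$ if lens $j$ passes through $S$, and $0$ otherwise. By Lemma~\ref{lem:lens}(i),
\[
(\chi_j(b))_{j\in[N]}=\sum_{S\ni b}\chi^S(b).
\]
We construct a tree system whose items are the lenses. In it, $\chi^S(b)$ will be a signed sum of at most two rows if $b$ is the parent link of $S$, and of at most five rows if $b$ is a child link. Every link is the parent link of $\kappa_b$ rings and a child link of at most one. The result then follows from Lemma~\ref{lem:tree}.

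\paragraph{The tree.}
For each ring $S$, choose a position $p^*$ that lies in the spans of all given lenses turning in $S$; it exists by Lemma~\ref{lem:center}. Consider the following intervals of positions of $S$: the single positions, the prefixes that end at or before $p^*$, the suffixes that begin after $p^*$, and the interval of all positions. Ordered by inclusion, they form a binary tree $B_S$ whose leaves are the positions.

We join these trees along $T$. For each link $b$ with child rings, the roots of their trees become the leaves of an arbitrary binary tree. We attach it below the position $b$ in the tree of the ring of which $b$ is a child link. For the root link, this tree forms the top of the result. Call the result $B$.

Consider a lens with rings $S_1,\dots,S_h$. We place its end $s$ at the position $s$ of $S_1$, and give it as sign the color of the element that precedes $s$ in the cyclic sequence of $S_1$. The end $t$ is treated in the same way in $S_h$. This defines the rows $\alpha_\omega$.

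\paragraph{The signs.}
The rings of a lens form a path in $T$. If the lens does not pass through a ring $S$, then either no end lies below a position of $S$, or both ends lie below the same position. If it does, then one end lies below each port that is a position, and no end lies below any other position. We claim:
\begin{equation}\label{eq:sign}
\parbox{0.82\linewidth}{If a position $p$ of $S$ is a port of a lens, the end below $p$ has as sign the color of the element that precedes $p$ in $S$.}
\end{equation}
This is the definition if $p$ is a node. If $p$ is a link $(u,v)$, the lens also passes through a child ring $S'$ of $p$. Its ports there are $p$ and a position $p'$, and the end lies below $p'$. By induction, the sign of the end is the color of the arc of $S'$ that precedes $p'$. This arc begins with $u$, and $u$ is also the element that precedes $p$ in $S$. This proves~\eqref{eq:sign}.

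If a lens turns in $S$, let $o$ be the color of the parent link. By~\eqref{eq:sign}, the end below its first port has sign $o$, and the end below its second port has sign $-o$.

For a set $J$ of positions of $S$, write $\alpha(J)\coloneqq\sum_{p\in J}\alpha_p$. The two signs of a turning lens cancel. Therefore $\alpha(J)$ is the $\alpha$-row of $J$ whenever $J$ is a node of $B_S$.

\paragraph{The parent link.}
The vector $\chi^S(b_0)$ is supported on the lenses that turn in $S$. The span of such a lens contains $p^*$. If the second port is $p^*$, the lowest common ancestor of its ends is the prefix that ends at $p^*$. Otherwise it is the root of $B_S$. We define the $\beta$-rows of these at most two nodes as the corresponding parts of $\chi^S(b_0)$. All $\beta$-rows not defined in this way are zero. Then $\chi^S(b_0)$ is a sum of at most two rows.

\paragraph{The child links.}
Let $b$ be a child link of $S$. Let $J^-$ and $J^+$ be the sets of positions before and after $b$. We claim that
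\begin{equation}\label{eq:identity}
\chi^S(b)=\chi^S(b_0)+\alpha(J^+)-\alpha(J^-).
\end{equation}
All terms vanish for a lens that does not pass through $S$. For the other lenses, the following table lists all cases. Here $\sigma$ is the sign of the end below the only port that is a position, and $o$ is as above.
\[
\begin{array}{l|c|ccc}
\text{location of the ports}&\chi^S(b)&\chi^S(b_0)&\alpha(J^+)&\alpha(J^-)\\\hline
b_0\text{ and }J^-&-\sigma&0&0&\sigma\\
b_0\text{ and }b&0&0&0&0\\
b_0\text{ and }J^+&\sigma&0&\sigma&0\\
\text{both in }J^-\text{ or both in }J^+&o&o&0&0\\
J^-\text{ and }b&0&o&0&o\\
b\text{ and }J^+&0&o&-o&0\\
J^-\text{ and }J^+&-o&o&-o&o
\end{array}
\]
This verifies~\eqref{eq:identity}.

Let $A$ be the set of all positions of $S$. Then
\begin{align*}
\alpha(J^+)-\alpha(J^-)&=\alpha(A)-\alpha(J^-\cup\{b\})-\alpha(J^-)\\
&=\alpha(J^+)+\alpha(J^+\cup\{b\})-\alpha(A).
\end{align*}
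If $b$ lies at or before $p^*$, the three sets on the right of the first line are nodes of $B_S$. Otherwise, the three sets in the second line are. So $\chi^S(b)$ is a signed sum of at most five rows.
\end{proof}

\subsection{Aligning the commodities}

We now round $f$ one binary digit at a time, as in~\cite{LSV,Skutella}.

\begin{lemma}\label{lem:align}
For a feasible instance on $G$, one can efficiently find an $s_i$--$t_i$ path $P_i$ in $\Gh$ for each $i\in[k]$ such that the vector $z$ with $z_b\coloneqq\sum_{i:b\in P_i}d_i$ is routable for the capacities
\[
c_e+(14\Delta+1)\dmax,\qquad e\in E.
\]
Here $\Delta=10$ if all demands are equal, and $\Delta=30(1+\log_2(kn^2))$ in general.
\end{lemma}

\begin{proof}
We describe the flow of commodity $i$ by the \emph{shares} of $d_i$ that it sends along its paths. They sum to one. All paths are shortest, so they lie in the acyclic digraph of shortest $s_i$--$t_i$ paths. By flow decomposition in this digraph, we may assume at all times that each commodity uses at most $|L|\le2n$ shortest paths. The decomposition keeps the total flow. If all shares are multiples of some number, it also keeps this property.

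Start with $f$, and let $q\coloneqq\lceil\log_2(28kn)\rceil$. Round every share up or down to a multiple of $2^{-q}$, so that the shares of each commodity still sum to one. This increases the total flow on a link by at most $2nk\,2^{-q}\dmax\le\dmax/14$.

For $\delta=2^{-q+1},\dots,\frac12,1$, we turn shares that are multiples of $\delta/2$ into multiples of $\delta$ as follows. Each commodity has an even number of paths whose share is an odd multiple of $\delta/2$. Pair them up arbitrarily. The two paths $P,Q$ of a pair visit their common nodes in the same order, namely by distance from $s_i$. Between consecutive common nodes, they either use the same link or form a lens. Give each such lens the weight $d_i/\dmax$.

There are at most $kn^2$ lenses in total, and we apply Lemma~\ref{lem:sides} to all of them at once. For each pair $P,Q$, let $R$ be the path that uses their common links, follows $P$ in the lenses with $\xi_j=+1$, and follows $Q$ in the others. It is again a shortest path. Decrease the shares of $P$ and $Q$ by $\delta/2$ each, and increase the share of $R$ by $\delta$. All shares are now multiples of $\delta$. The total flow on link $b$ has changed by
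\[
\frac\delta2\,\dmax\sum_j\gamma_j\xi_j\chi_j(b)\le\frac\delta2\,(5+2\kappa_b)\Delta\dmax.
\]

After the last step, each commodity uses a single path. The values $\delta/2$ sum to less than one. So $z_b$ exceeds the total flow of $f$ on $b$ by at most $(5+2\kappa_b)(\Delta+\frac1{14})\dmax$. The total flow of $f$ is $c$-routable. By Lemma~\ref{lem:slack}, the excess is routable with capacity $(14\Delta+1)\dmax$ on every edge.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integer}}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Compute a feasible multiflow with polynomially many paths. Route the integer part of every path value, and reduce the capacities and demands accordingly. The remaining instance is feasible, has integer data, and has polynomially bounded total demand. Split its commodities into commodities of unit demand.

Lemma~\ref{lem:align} with $\Delta=10$ gives paths $P_i$ in $\Gh$ whose total flow $z$ is integer and routable after adding $141$ to every capacity. By Lemma~\ref{lem:aligned}, we can choose $z_b$ paths in $G$ between the ends of each link $b$, within these increased capacities. Replace every occurrence of a link in a path $P_i$ by one of these paths, using each once. This turns each $P_i$ into an $s_i$--$t_i$ walk in $G$ and yields the desired multiflow.
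\end{proof}

\subsection{Proof of Theorem~\ref{thm:unsplittable}}

For part~(c), we use the following result of~\cite{AKPS} in place of Lemma~\ref{lem:aligned}: \emph{every feasible fully planar instance has an unsplittable multiflow that exceeds each capacity by at most $2\dmax$.}

\begin{proof}[Proof of Theorem~\ref{thm:unsplittable}]
(a) Fix a feasible multiflow. For each demand value $d$, let $x^d$ be the total flow of the commodities with demand $d$. After scaling by $1/d$, these commodities form a unit-demand instance that is feasible for the capacities $\lceil x^d_e/d\rceil$. Theorem~\ref{thm:integer} gives one path for each of them. In the original scale, their total flow on edge $e$ is at most $x^d_e+142d$. Now sum over all values $d$. If these divide one another, then $D<2\dmax$.

(b) Round each demand down to the nearest number $\dmax(1+\varepsilon)^{-h}$ with an integer $h\ge0$. The instance stays feasible, and its distinct demand values sum to at most $\dmax(1+\varepsilon)/\varepsilon$. Apply~(a) and send the original demands along the resulting paths. Each demand grows by a factor of at most $1+\varepsilon$, so
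\[
y_e\le(1+\varepsilon)c_e+142\,\frac{(1+\varepsilon)^2}{\varepsilon}\,\dmax.
\]

(c) A vertex of the polytope of feasible multiflows has at most $k+m$ paths of positive value. It therefore splits at most $m$ commodities. We keep the paths of all other commodities and reduce the capacities accordingly. Thus we may assume $k\le m$, and Lemma~\ref{lem:align} applies with $\Delta=O(\log m)$.

Subdivide each commodity $i$ into commodities of demand $d_i$, one for each link of $P_i$. This aligned instance is feasible for the capacities $c_e+(14\Delta+1)\dmax$. It is fully planar because $\Gh$ is planar. By the result quoted above, it has an unsplittable multiflow with total flow at most $c_e+(14\Delta+3)\dmax$ on each edge $e$. Concatenating the paths that belong to the same original commodity completes the proof.
\end{proof}

\end{document}
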